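# On the Complexity of Safety of Path-Vector Routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a path-vector protocol such as BGP, every node repeatedly picks its favourite among the routes announced by its neighbours and announces the result. A network is *safe* if this process, started with empty routing tables, comes to rest under every fair timing. We study the problem of deciding safety in the Stable Paths model of Griffin, Shepherd and Wilfong, where each node ranks an explicit finite list of routes. The problem was known to be coNP-hard, and PSPACE-hardness was known for succinctly represented preferences and under assumptions on message delays. We show that with the reliable FIFO message queues of the original model, safety is undecidable. Without queues, that is, under link or node activations, we show that it is PSPACE-complete.

## 1 Introduction

In a routing protocol, the nodes of a network exchange messages in order to find paths to a common destination. When all nodes minimize the same positive length function, the exchange terminates. In the Border Gateway Protocol (BGP), which connects the autonomous systems of the Internet, each node instead ranks paths by its own policy. Varadhan, Govindan and Estrin [12] observed that the exchange may then continue forever.

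The standard abstraction of BGP is due to Griffin, Shepherd and Wilfong [7]. An instance of their *Stable Paths Problem* gives each node a ranked list of permitted routes. In their *Simple Path Vector Protocol*, a node remembers the last announcement of each neighbour, selects the best route that these announcements offer, and reports every change through reliable FIFO queues. An instance is *safe* if the protocol converges whenever all messages are eventually delivered. Throughout this paper, the protocol starts with empty routing tables.

It was shown in [7] that deciding the existence of a stable routing is NP-complete and that instances without a *dispute wheel* are safe. The complexity of deciding safety was left open there. Gao and Rexford [6] gave another sufficient condition, and Sami, Schapira and Zohar [10] proved that a safe instance has only one stable routing. The answer may depend on the communication model [9], and the problem becomes tractable for explicit instances if nodes may send certain spurious announcements [11]. See [4] for a survey.

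The study of lower bounds began with Griffin and Wilfong [8]. Chiesa, Cittadini, Di Battista and Vissicchio [2] showed that safety is coNP-hard, even for restricted policies. Fabrikant and Papadimitriou [5] proved PSPACE-completeness in a model without queues, in which preferences over exponentially many routes are represented succinctly. Chiesa et al. [3] simulated logic circuits by routers and obtained PSPACE-hardness under assumptions on message delays. To our knowledge, coNP-hardness was the best lower bound for explicit instances with unrestricted delays.

We first show that **safety is undecidable** for the protocol with queues (Theorem 3.9). Hence no decidable condition on the policies is both necessary and sufficient for safety. The queues provide unbounded storage, but they are hard to use. A node has no control state and cannot wait for a message, and no delay is bounded. We therefore introduce an auxiliary model, *letter networks*, in which every node applies a fixed priority rule to outdated and occasionally missing inputs. We prove that a letter circulating in such a network can force the relevant inputs to advance in step with it. This suffices to simulate a lossy channel system. We then implement letter networks by routing policies. The difficulty in this second step is that an initially empty network can announce routes that the simulation does not intend. We add a gadget that shuts the simulation down unless it was initialized correctly and accepts infinitely often.

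We then turn to the models without queues, in which a step lets a node read the current selection of one neighbour or of all neighbours. The same construction shows that **safety is PSPACE-complete** in these models for explicit instances (Theorem 4.3).

Some authors require convergence from every initial state, including states that cannot be reached from empty tables. Our results do not determine the complexity of that variant.

Section 2 defines the models. Section 3 contains the construction and the undecidability result, and Section 4 treats the models without queues. The two lemmas marked with ⋆ describe explicit schedules, and their proofs appear in the appendix.

## 2 Preliminaries

An *instance* consists of a finite undirected graph with a node $0$, the *origin*, and, for each node $v\neq0$, a linearly ranked list of *permitted routes*. These are simple paths from $v$ to $0$. We write $P\succ Q$ if $P$ is preferred to $Q$, and $vQ$ for the path $Q$ with $v$ put in front. The symbol $\varepsilon$ denotes the absence of a route and ranks lowest. We call $(v,0)$ the *direct route* of $v$. The second node of a permitted route of $v$ is a *next hop* of $v$. When constructing an instance we give only the lists, and the graph consists of the edges they use.

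For adjacent nodes $u,v$ with $v\ne0$ there is a *link* $u\to v$. Its *register* stores what $v$ last heard from $u$ and initially holds $\varepsilon$. The origin always *selects* $(0)$. Any other node $v$ selects its best permitted route $vQ$ such that $Q$ is in the register of a link into $v$. If there is no such route, it selects $\varepsilon$.

In the **queue model**, each link also has a FIFO queue. Initially the links out of the origin hold the message $(0)$, and all other queues are empty. A step *delivers* the first message of some queue to the register of its link. If this changes the selection of the receiving node, the new selection is appended to the queues of all links out of that node. A run is *fair* if every message is eventually delivered. The instance is *safe* if it has no infinite fair run.

In an **activation model** there are no queues. A step *activates* a set of links, and each activated link $u\to v$ copies the current selection of $u$ to its register. We consider four models: the set is a single link, an arbitrary set of links, all links into one node, or all links into a set of nodes. An infinite run is *fair* if it activates every link infinitely often. The instance is *safe* if the selections are eventually constant in every fair run.

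> **Safety**
> **Input:** An instance, with all permitted routes listed explicitly.
> **Question:** Is the instance safe?

**Observation 2.1.** *An instance that is safe in the queue model is safe in every activation model.*

Indeed, we can simulate an activation step by delivering, on each activated link, all messages that are present at the beginning of the step.

In an infinite run, a route is *recurrent* if it is selected at infinitely many times. A node *settles* if its selection is eventually constant. The following facts are immediate from fairness.

**Observation 2.2.** *In an infinite fair run of the queue model:*

1. *every suffix of a recurrent route is recurrent;*
2. *if $u$ settles on $Q$ and $v$ permits $vQ$, then $v$ eventually selects nothing below $vQ$;*
3. *a node settles if all its next hops settle;*
4. *some node does not settle.*

## 3 Undecidability with message queues

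We give two polynomial-time reductions. The first starts from the following auxiliary programs, which we use again in Section 4.

**Definition 3.1.** A *tape program* has finitely many locations, including an initial and an accepting one, and finitely many tapes over a finite alphabet. Each tape is initially empty, and its head is to the left of the first cell. Each location carries one of the following instructions.

- $\mathrm{append}(j,a)$ adds a cell containing $a$ at the right end of tape $j$ and goes to a specified location.
- $\mathrm{check}(j,a)$ moves the head of tape $j$ to the right by any number of cells, possibly zero, onto a cell containing $a$, and goes to a specified location. If this is impossible, the execution stops.
- A *choice* goes to either of two specified locations.

An execution is *accepting* if it visits the accepting location infinitely often. It is *progressive* if, for each tape, there are only finitely many checks or the head tends to infinity. It is *prompt* if every check ends on the last cell of its tape.

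A *lossy channel system* is a finite automaton whose transitions may send letters to, and receive letters from, finitely many FIFO channels. The channels are initially empty and may lose letters at any time. Abdulla and Jonsson [1] proved that it is undecidable whether a given lossy channel system has an infinite run that visits a given control state infinitely often.

**Lemma 3.2.** *It is undecidable whether a tape program has an accepting execution, even if all its executions are progressive.*

*Proof.* Use one tape per channel and a new letter $\#$. Replace sending $a$ by appending $a$ and then $\#$. Replace receiving $a$ by checking $a$ and then $\#$. Implement branching by choices, and dead ends by checks for a letter that is never appended.

The letters other than $\#$ to the right of a head represent the channel, and skipping them represents loss. Conversely, every loss can be postponed until a later letter is received. Thus the two systems admit the same sequences of transitions. Consecutive checks of a tape ask for different letters, so every check moves the head. ∎

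**Definition 3.3.** A *letter network* consists of a finite alphabet $\Lambda$, a symbol $\bot\notin\Lambda$, and a finite digraph of *stations* and *wires*, with loops and parallel wires allowed. Every station has an incoming wire. Each station linearly orders the pairs $(\omega,a)$, where $\omega$ is an incoming wire and $a\in\Lambda\cup\{\bot\}$. It assigns to each pair an *output* in $\Lambda\cup\{\bot\}$, which is $\bot$ whenever $a=\bot$. There is a distinguished station $K$ and a start letter $q_0$.

We need two notions of behaviour. Histories will cover everything that a correctly initialized routing network can do. Schedules describe what we can make it do.

A **history** assigns to each station $V$ a function $h_V\colon\{-1,0,1,\dots\}\to\Lambda\cup\{\bot\}$, and to each wire $\omega$ a nondecreasing *pointer* $\pi_\omega$ and a *value* at every time $\tau\ge0$, subject to the following conditions.

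- We have $\pi_\omega(-1)=-1$, and $-1\le\pi_\omega(\tau)<\tau$ for $\tau\ge0$.
- If $\omega$ leaves $U$, its value at time $\tau$ is $h_U(\pi_\omega(\tau))$ or $\bot$.
- We have $h_K(-1)=q_0$, and $h_V(-1)=\bot$ for $V\ne K$.
- For $\tau\geq0$, $h_V(\tau)$ is the output of the highest pair formed by a wire into $V$ and its value at time $\tau$.

A **schedule** is an infinite sequence of two kinds of operations. Initially all wires have value $\bot$, the station $K$ has published $q_0$, and every other station has published $\bot$. A station may *publish* the output of its currently highest pair. A wire may *copy* one of the publications made so far by its tail, which becomes its value. Successive copies on a wire must use publications in nondecreasing order. The schedule is *fair* if every station publishes infinitely often and every wire copies arbitrarily late publications. It is *immediate* if each copy uses the latest publication.

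### Reduction from tape programs to letter networks

Number the tapes of the program from $2$ onwards. Add two auxiliary tapes $0,1$ and two tape letters $A,B$. We replace each location by a sequence of *states*.

- An instruction $\mathrm{append}(j,a)$ becomes one *plain* state, which *writes $a$ on $j$*.
- An instruction $\mathrm{check}(j,a)$ becomes a plain state, a *probe* state for $(j,a)$, and a *look* state for $(j,a)$, in this order.
- A choice becomes a *listen* state followed by an *offer* state $q$. The state $q$ has two successors $\mathrm{next}_0(q)$ and $\mathrm{next}_1(q)$, which are *resume* states. Each is followed by the states for
$$\mathrm{append}(e,A),\ \mathrm{check}(e,A),\ \mathrm{append}(e,B),\ \mathrm{check}(e,B)\qquad(e=0,1),$$
and then by the corresponding target of the choice.

We put two plain states $o_1,o_2$ at the front of the sequence for the accepting location, and start in a new plain state $q_0$ that leads to the initial location. Every state $q$ other than an offer state has a unique successor $\mathrm{next}(q)$.

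The alphabet $\Lambda$ consists of the states, the tape letters, and symbols $\langle q,e\rangle$ for offer states $q$ and $e\in\{0,1\}$. Besides $K$, there is a station $Y_j$ for each tape $j$. The wires are:

- a loop $\mu$ at $K$;
- a *control wire* $\gamma_j$ from $K$ to each $Y_j$;
- a *tape wire* $\theta_j$ into each $Y_j$, which leaves $K$ if $j\ge2$ and leaves $Y_{1-j}$ if $j\le1$;
- a *test wire* $\lambda_{j,a}$ from $Y_j$ to $K$ for each tape $j$ and tape letter $a$;
- a *choice wire* $\kappa_e$ from $Y_e$ to $K$ for $e\in\{0,1\}$.

The tables list the pairs from highest to lowest. The order within a row is arbitrary.

| Row | Pairs at $Y_j$ | Output |
|---|---|---|
| 1 | $(\gamma_j,q)$, where $q$ is $\bot$ or a state not covered by rows 3 and 5 | $q$ |
| 2 | $(\theta_j,q)$, where $q$ writes $a$ on $j$ | $a$ |
| 3 | $(\gamma_j,q)$, where $q$ is a look state for tape $j$ | $\bot$ |
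| 4 | $(\theta_j,q)$, where $q$ is an offer state and $j\le1$ | $\langle q,j\rangle$ |
| 5 | $(\gamma_j,q)$, where $q$ is a listen state and $j\le1$ | $\bot$ |
| 6 | all other pairs | $\bot$ |

| Row | Pairs at $K$ | Output |
|---|---|---|
| 1 | all pairs not listed below | $\bot$ |
| 2 | $(\mu,q)$, where $q$ is a plain or listen state | $\mathrm{next}(q)$ |
| 3 | $(\lambda_{j,a},q)$, where $q$ is a probe state for $(j,a)$ | $\mathrm{next}(q)$ |
| 3 | $(\kappa_e,\langle q,e\rangle)$ | $\mathrm{next}_e(q)$ |
| 4 | $(\mu,q)$, where $q$ is a look or resume state | $\mathrm{next}(q)$ |
| 5 | $(\lambda_{j,a},a)$, and all pairs outside rows 2–4 whose value is a state | $\bot$ |

Informally, the current state circulates on $\mu$. A probe state must instead return through a test wire, which moves that wire past all older values. It then blocks the following look state until the required letter replaces it.

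**Lemma 3.4 (⋆).** *If the program has an accepting progressive execution, then the network has a fair schedule in which $K$ publishes both $o_1$ and $o_2$ infinitely often. If the execution is also prompt, the schedule can be chosen immediate.*

**Lemma 3.5.** *If the network has a history in which $h_K$ takes both values $o_1$ and $o_2$ infinitely often, then the program has an accepting execution.*

*Proof.* The outputs of $K$ are states or $\bot$. Divide time into *laps*. Lap $0$ starts at time $\tau_0=-1$ and has state $q_0$. Lap $r+1$ starts at the first time $\tau_{r+1}>\tau_r$ at which $K$ outputs a state $q_{r+1}\ne q_r$. By assumption, infinitely many laps have state $o_1$.

If a wire $\omega$ leaves $K$, its *position* at time $\tau$ is the number of the lap containing $\pi_\omega(\tau)$. If it leaves $Y_j$, its position is the position of $\gamma_j$ at time $\pi_\omega(\tau)$. Positions never decrease, and they are at most $r$ up to and including time $\tau_{r+1}$. The table for $Y_j$ gives three facts about a wire at position $s$.

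- If its value is a state, then that state is $q_s$.
- If it leaves $Y_j$ and $q_s$ is a probe state, then its value is $q_s$ or $\bot$.
- If it leaves $Y_j$, and either $q_s$ is a look state for tape $j$, or $q_s$ is a listen state and $j\le1$, then its value is not a state.

We prove by induction on $r$ that the following statements hold at time $\tau_{r+1}$.

**(a)** The wire $\mu$ has position $r$, and $q_{r+1}$ is a successor of $q_r$.

**(b)** If $q_r$ is a probe state for $(j,a)$, then $\lambda_{j,a}$ has position $r$. If $q_r$ is an offer state and $q_{r+1}=\mathrm{next}_e(q_r)$, then $\kappa_e$ has position $r-1$ and value $\langle q_r,e\rangle$.

**(c)** If $q_r$ is a look state for $(j,a)$, then $\lambda_{j,a}$ has position $r$ and value $a$. If $q_r=\mathrm{next}_e(q_{r-1})$ is a resume state, then $\kappa_e$ has position at least $r-1$.

Assume that they hold for all indices smaller than $r$.

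**Claim 1.** *For every $s<r$ such that $q_s$ is a look state for $(j,a)$, there is a time $\sigma_s<\tau_{s+1}$ at which $\gamma_j$ has position $s$ and $\theta_j$ has a position $p_s<s$ whose state writes $a$ on $j$. For each tape, $p_s$ is nondecreasing in $s$. On an auxiliary tape, $p_s$ is the last lap before $s$ that writes on it.*

*Proof.* By (c), $Y_j$ outputs $a$ at a time $\sigma_s<\tau_{s+1}$ at which $\gamma_j$ has position $s$. This output comes from row 2, which gives $p_s$. For a fixed tape, $\sigma_s$ increases with $s$ because the position of $\gamma_j$ never decreases. Hence $p_s$ is nondecreasing.

On an auxiliary tape, consecutive checks ask for different letters, so $p_s$ increases strictly. Exactly $i$ writes precede the $i$th check, so this check uses the $i$th write. ⌟

**Claim 2.** *If $Y_e$ outputs $\langle q,e\rangle$ at a time $\sigma<\tau_{r+1}$, then there is $s\le r$ with $q=q_s$ such that, at time $\sigma$, the wire $\gamma_e$ has position $s-1$ and $\theta_e$ has position $s$. For each $s$, this happens for at most one $e\in\{0,1\}$.*

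*Proof.* The output comes from row 4. Thus $\gamma_e$ has a position $s-1$ whose state is a listen state, and $\theta_e$ has a position $s'\le r$ whose state is the offer state $q$.

Suppose that $s'<s$. Between laps $s'$ and $s-1$, tape $e$ is written and then checked, say with look state $q_i$. Claim 1 gives $p_i>s'$. Since $i<s-1$, we have $\sigma_i<\sigma$. So $\theta_e$ has already passed position $s'$ at time $\sigma$, a contradiction.

Suppose that $s'>s$. There is a look state $q_i$ for tape $e$ with $s<i<s'$, and $\sigma_i<\tau_{i+1}\le\tau_{s'}<\sigma$. So $\gamma_e$ has already passed position $s-1$, again a contradiction. Hence $s'=s$.

Finally, suppose that $Y_0$ and $Y_1$ make such outputs for the same $s$, at times $\sigma$ and $\sigma'$. As $\theta_0$ has position $s$ at time $\sigma$, the wire $\gamma_1$ reached position $s$ before $\sigma$. It has position $s-1$ at time $\sigma'$, so $\sigma'<\sigma$. By symmetry $\sigma<\sigma'$, which is impossible. ⌟

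At time $\tau_{r+1}$, the highest pair at $K$ lies in rows 2–4, and its output differs from $q_r$. We distinguish cases according to its wire.

**Case 1: the wire is $\mu$.** Its position is at least $r-1$ by (a). Position $r-1$ would give the output $q_r$, so the position is $r$.

**Case 2: the wire is $\lambda_{j,a}$.** Let $s$ be its position, so that $q_s$ is a probe state for $(j,a)$. Statement (c) for $s+1$ excludes $s\le r-2$, and $s=r-1$ would give the output $q_r$. Hence $s=r$.

**Case 3: the wire is $\kappa_e$.** By Claim 2, it has position $s-1$ and value $\langle q_s,e\rangle$ for some $s\le r$. If $s<r$, then (b) and the last part of Claim 2 give $q_{s+1}=\mathrm{next}_e(q_s)$. Again (c) excludes $s\le r-2$, and $s=r-1$ would give the output $q_r$. Hence $s=r$.

In Cases 2 and 3, $q_{r-1}$ is a plain or listen state. If $\mu$ still had position $r-1$, its pair would lie in row 1 or 2 and would be higher. Thus $\mu$ has position $r$ in all cases, which proves (a). If $q_r$ is a probe or offer state, then Case 2 or Case 3, respectively, must apply. This proves (b).

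If $q_r$ is a look or resume state, the highest pair lies in row 4, so all test and choice wires give pairs in row 5. For a look state, (b) shows that $\lambda_{j,a}$ has position at least $r-1$. At position $r-1$ its pair would lie in row 1 or 3. It therefore has position $r$, where its value is not a state, so its value is $a$. For a resume state, (b) shows that $\kappa_e$ has position at least $r-2$. At position $r-2$ its value would not be a state, so its pair would not lie in row 5. This proves (c) and completes the induction.

By (a), the sequence $q_0,q_1,\dots$ follows the program. By Claim 1, all its checks can be performed: the check in lap $s$ uses the cell appended in lap $p_s$. Omitting the auxiliary instructions gives an accepting execution. ∎

### Reduction from letter networks to Safety

Let $\Lambda=\{a_1,\dots,a_k\}$. The instance consists of *machine nodes*, which simulate the network, and a *supervisor*. The supervisor contains two nodes $\rho,\beta$ and provides the route $R=(\rho,\beta,0)$. Every permitted route of a machine node gets a *label* in $\Lambda\cup\{\bot\}$, and $\varepsilon$ has label $\bot$. The label of a machine node is the label of its current selection.

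A *converter* attached to a machine node $z$ is a chain of new nodes $d_0,x_1,d_1,\dots,x_k,d_k$. We regard $z$ as the predecessor of $d_0$ and call $d_k$ the *exit*.

- The node $d_i$ permits $d_iQ$ for each route $Q$ of its predecessor whose label is not $\bot$. Below these it permits its direct route, which has label $\bot$.
- The node $x_i$ permits $x_iQ$ for each route $Q\neq\varepsilon$ of its predecessor whose label is not $a_i$. Below these it permits $x_iR$, which has label $a_i$.

Routes obtained from the predecessor keep their labels and are ranked arbitrarily among themselves. Thus $x_i$ replaces every route labelled $a_i$ by a fresh one. Whatever the routes of $z$ are, the exit permits exactly one route per label: its direct route, and $(d_k,\dots,d_i,x_i,\rho,\beta,0)$ for each $i$.

For each station $V$, create a node $M_V$ and attach to it a converter with exit $E_V$. For each wire $\omega$ from $U$ to $V$, attach to $E_U$ a converter with exit $E_\omega$. If $Q$ is the route of $E_\omega$ with label $a\in\Lambda\cup\{\bot\}$, then $M_V$ permits $M_VQ$. It ranks this route as $V$ ranks $(\omega,a)$, and the label of the route is the output of that pair.

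Each route meets at most two converters, and these are distinct, so all routes are simple. Every route whose label is not $\bot$ ends with $R$. Let $O_1,O_2$ be the routes of $E_K$ with labels $o_1,o_2$.

A node $x_i$ that has heard nothing from its predecessor produces $a_i$ as soon as it receives $R$. We want this to happen only for the start letter. Let $x^*$ be the node $x_i$ with $a_i=q_0$ in the converter attached to $M_K$, and let $d^*$ be its predecessor. The *certificates* are the following routes:

- $(y,d,0)$, for each $x$-node or $M$-node $y\ne x^*$ and each $d$-node $d$ that is a next hop of $y$;
- $(d^*,0)$.

Enumerate them as $C_1,\dots,C_N$, so that certificates with the same first node appear in increasing order of that node's preference.

The supervisor consists of $\beta,\rho,m_1,m_2$ and four nodes $s_t,w_t,g_t,n_t$ for each $t=(i,b)\in\{1,\dots,N\}\times\{0,1\}$. Write $\bar t=(i,1-b)$ and
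$$T_t=(w_t,w_{\bar t},s_{\bar t},0).$$

| Node | Permitted routes |
|---|---|
| $\beta$ | $(\beta,0)\succ\beta C_N\succ\dots\succ\beta C_1$ |
| $s_t$, for $t=(i,b)$ | $s_t\beta C_i\succ s_tg_tT_t\succ(s_t,0)$ |
| $w_t$ | $(w_t,s_t,0)\succ T_t$ |
| $g_t$ | $(g_t,m_1,0)\succ(g_t,m_2,0)\succ g_tT_t$ |
| $n_t$ | $n_tT_t\succ(n_t,0)$ |
| $m_c$, for $c=1,2$ | $m_cO_c\succ(m_c,0)$ |
| $\rho$ | all routes $(\rho,n_t,0)$ in any order, and below them $R$ |

This completes the construction, which takes polynomial time. The nodes $s_t,w_t,g_t$ form a variant of the Disagree gadget of [7]. Gadgets that oscillate only after an outside trigger also appear in [2].

**Lemma 3.6 (⋆).** *If the network has a fair schedule in which $K$ publishes both $o_1$ and $o_2$ infinitely often, then the instance is unsafe in the queue model. If the schedule is immediate, the instance is also unsafe under activations of single links.*

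We now prove the converse in two steps.

**Lemma 3.7.** *In every infinite fair run of the queue model, $O_1$ and $O_2$ are recurrent, and each route $\beta C_i$ is selected at some time.*

*Proof.* The node $\beta$ settles on its direct route. Observation 2.2 gives three implications.

1. If some $O_c$ is not recurrent, then $m_c$ settles on its direct route, so no $g_tT_t$ is recurrent. Then every $s_t$ settles on its direct route and every $w_t$ on $(w_t,s_t,0)$. Hence no $T_t$ is recurrent.
2. If some $T_t$ is not recurrent, then $n_t$ settles on its direct route. Hence $R$ is not recurrent.
3. If $R$ is not recurrent, then every $d$-node settles on its direct route. Hence neither $O_1$ nor $O_2$ is recurrent.

So if one of the routes $O_c,T_t,R$ is not recurrent, then none is. In that case all nodes $m_c,s_t,w_t,n_t$ and all $d$-nodes settle. Then $g_t$ and $\rho$ settle, and finally so do the $x$-nodes and $M$-nodes. This contradicts Observation 2.2(4). Therefore all these routes are recurrent.

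Suppose that $\beta C_i$ is never selected. Choose $t\in\{(i,0),(i,1)\}$ such that $T_{\bar t}$ is first selected before $T_t$ is. Since $T_{\bar t}$ has the suffix $(w_t,s_t,0)$, the register of $s_t\to w_t$ has by then received $(s_t,0)$. Until $T_t$ is selected, the node $s_t$ cannot leave its direct route, so this register does not change. But then $w_t$ never selects $T_t$, a contradiction. ∎

**Lemma 3.8.** *If the instance is unsafe in the queue model, then the network has a history in which $h_K$ takes both values $o_1$ and $o_2$ infinitely often.*

*Proof.* Fix an infinite fair run, and let $\tau^\circ$ be the first time at which $\beta$ selects its direct route. It never leaves this route. By Lemma 3.7, every certificate is therefore selected before $\tau^\circ$. Up to time $\tau^\circ$ the route $R$ is unavailable, so all labels are $\bot$.

A $d$-node that has selected its direct route never selects $\varepsilon$ afterwards. The certificates thus show that, from time $\tau^\circ$ on, no $x$-node or $M$-node other than $x^*$ has $\varepsilon$ in the register from a $d$-node that is its next hop. Moreover, the first message of $d^*$ is its direct route, so the register of $d^*\to x^*$ holds $\varepsilon$ only until its first delivery.

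Consequently, the label of a converter node is always $\bot$ or the label of the route in the register from its predecessor. The only exception is that $x^*$ may have label $q_0$ before that first delivery.

Define the *source time* of a link at time $\tau$ as the time at which the content of its register was sent, or $-1$ if nothing has been delivered. It is nondecreasing in $\tau$ and smaller than $\tau$. At time $-1$ we set it to $-1$.

For $\tau\ge0$, let $h_V(\tau)$ be the label of $M_V$, and define $h_V(-1)$ as required for a history. Composing source times along the converter attached to $M_V$ gives a nondecreasing function $f_V$ such that
$$\text{the label of }E_V\text{ at time }\tau\text{ is }\bot\text{ or }h_V(f_V(\tau)).\tag{1}$$
The exception at $x^*$ is covered by $h_K(-1)=q_0$.

For a wire $\omega$ from $U$ to $V$, let its value be the label in the register of $E_\omega\to M_V$. Obtain $\pi_\omega$ by composing source times from $M_V$ back to $E_U$, and then applying $f_U$. By the same argument, the value at time $\tau$ is $\bot$ or $h_U(\pi_\omega(\tau))$. From time $\tau^\circ$ on, the registers from the next hops of $M_V$ are nonempty, so $h_V(\tau)$ is the output of the highest pair. Before $\tau^\circ$ this also holds, since all values and labels are $\bot$. We have thus defined a history.

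Both $O_1$ and $O_2$ are recurrent by Lemma 3.7. By (1), the function $f_K$ is not eventually constant, so it tends to infinity. Hence $h_K$ takes both values infinitely often. ∎

**Theorem 3.9.** *Safety is undecidable in the queue model.*

*Proof.* Apply both reductions to a program from Lemma 3.2. If it has an accepting execution, the instance is unsafe by Lemmas 3.4 and 3.6. If the instance is unsafe, the program has an accepting execution by Lemmas 3.8 and 3.5. ∎

## 4 PSPACE-completeness without queues

Without queues, an instance has finitely many configurations, and the upper bound is routine. For the lower bound we reuse the construction of Section 3 with a program whose executions are prompt.

**Lemma 4.1.** *Safety is in PSPACE in each of the four activation models.*

*Proof.* A configuration consists of the register contents and has polynomial size. An instance is unsafe if and only if some reachable configuration lies on a closed walk that activates every link and changes some selection. Such a walk can be guessed step by step in polynomial space. The lemma follows from Savitch's theorem. ∎

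**Lemma 4.2.** *From an instance $I$ one can compute in polynomial time an instance $I'$ with the following properties. If $I$ is safe in the queue model, then so is $I'$. If $I$ is unsafe under activations of single links, then $I'$ is unsafe under activations of single nodes.*

*Proof.* Add a relay node $r_{uv}$ for each link $u\to v$. In every permitted route, replace each consecutive pair $v,u$ by $v,r_{uv},u$. The relay permits $r_{uv}Q$ for every rewritten route $Q$ of $u$, where $Q=(0)$ if $u=0$.

In the queue model, $r_{uv}$ forwards exactly the messages it receives from $u$, and messages in the opposite direction have no effect. The two queues in series therefore act as one queue. Hence an infinite fair run of $I'$ yields one of $I$.

For the second property, simulate each activation of $u\to v$ by activating the node $r_{uv}$ and then the node $v$. The other relays that $v$ reads have not changed since $v$ last read them. ∎

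**Theorem 4.3.** *Safety is PSPACE-complete in each of the four activation models.*

*Proof.* Membership is Lemma 4.1. For hardness, take a deterministic Turing machine with a polynomial space bound, together with an input. We build a tape program with one tape for each cell of the machine. The program first appends and checks the initial symbol of each cell. Its locations then record the state of the machine and the scanned cell $j$.

To simulate a step, the program chooses a symbol $a$ and performs $\mathrm{check}(j,a)$. If the machine replaces $a$ by $b\ne a$, the program performs $\mathrm{append}(j,b)$ and $\mathrm{check}(j,b)$. When the machine halts, the program loops forever at a choice location, which is the accepting location exactly when the machine accepts.

Each newly appended letter differs from the one under the head, so the check that follows moves the head to the new last cell. Thus every execution is prompt, and a wrong choice of $a$ stops the execution. The program has an accepting execution if and only if the machine accepts. Such an execution contains finitely many checks and is therefore progressive.

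Let $I$ be the instance obtained from this program in Section 3, and let $I'$ be given by Lemma 4.2. If the machine accepts, then $I$ is unsafe under activations of single links by Lemmas 3.4 and 3.6, and $I'$ is unsafe under activations of single nodes. Allowing sets of links or nodes preserves this. If the machine does not accept, then $I$ is safe in the queue model by Lemmas 3.8 and 3.5, and so is $I'$. By Observation 2.1, both are then safe in every activation model. ∎

## A Details omitted from Section 3

### Proof of Lemma 3.4

Expand the execution into its sequence of states, letting each auxiliary check use the last cell of its tape. The expanded execution is still progressive. Unless stated otherwise, a copy uses the latest publication.

Suppose that $K$ has just published the current state $q$. We perform the operations listed below, then copy on $\mu$, and then let $K$ publish.

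- **$q$ is a plain or resume state.** For every $j$, copy on $\gamma_j$, let $Y_j$ publish, and copy on all wires from $Y_j$ to $K$. All test and choice wires now have value $q$ and lie in row 5 at $K$.
- **$q$ is a probe state for $(j,a)$.** Copy on $\gamma_j$, let $Y_j$ publish, and copy on $\lambda_{j,a}$. This wire now lies in row 3.
- **$q$ is a look state for $(j,a)$.** As arranged below, $\theta_j$ holds the state that appended the cell used by this check. Copy on $\gamma_j$, let $Y_j$ publish $a$, and copy on $\lambda_{j,a}$. This wire returns to row 5.
- **$q$ is a listen state, and the execution is about to take branch $e$.** Copy on $\gamma_e$.
- **$q$ is the following offer state.** Copy on $\gamma_{1-e}$, let $Y_{1-e}$ publish $q$, and copy on $\theta_e$. Since $\gamma_e$ still holds the listen state, $Y_e$ can now publish $\langle q,e\rangle$. Let it do so, and copy on $\kappa_e$. This wire now lies in row 3.

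In each case the highest pair at $K$ outputs the next state of the execution.

It remains to specify the other copies on the tape wires. If $j\le1$, or if the execution is prompt, we copy on $\theta_j$ at every state that writes on $j$, after the operations listed above and before $K$ publishes. Otherwise we copy on $\theta_j$ at the start of each look state for tape $j$, using the publication of the state that appended the required cell. These publications are used in nondecreasing order because the head never moves left. Finally, if tape $j$ is checked only finitely often, then once its checks are over we also copy on $\theta_j$ at every plain state.

Plain states occur infinitely often. Hence every station publishes infinitely often, and all wires other than the tape wires copy arbitrarily late publications. For the tape wires this follows because the execution is progressive. The schedule is therefore fair, and it is immediate if the execution is prompt. ∎

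### Proof of Lemma 3.6

We describe a sequence of activations of single links. In the queue model, activating a link means delivering all messages in its queue.

**Initialization.** Activate the links from the origin to all $d$-nodes and all $s_t$, then all links $s_t\to w_t$, and then all links $w_{\bar t}\to w_t$.

For $i=1,\dots,N$, activate the links along $\beta C_i$, starting at the origin. By the order of the certificates, $\beta$ selects $\beta C_i$. Before proceeding to the next $i$, activate
$$\beta\to s_t,\quad s_t\to w_t,\quad w_t\to g_t,\quad w_t\to n_t$$
for $t=(i,0)$ and for $t=(i,1)$. The register of $w_{\bar t}\to w_t$ still holds $(w_{\bar t},s_{\bar t},0)$. So $w_t$ selects $T_t$, and both $g_t$ and $n_t$ store it.

Next activate $0\to\beta$, all links $\beta\to s_t$, and all links $s_t\to w_t$. Now each $s_t$ selects $(s_t,0)$, each $w_t$ selects $(w_t,s_t,0)$, and each $g_t$ selects $g_tT_t$.

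Finally, activate $\beta\to\rho$, the links from $\rho$ to all $x$-nodes, and the links along the converter from $x^*$ to $E_K$. Every $x$-node now stores $R$. The exit $E_K$ has label $q_0$, all other exits have label $\bot$, and every $M_V$ stores a direct route from each of its next hops. This represents the start of the schedule.

**Operations.** To *sweep* a converter attached to $z$, activate $z\to d_0$, $d_0\to x_1,\dots,x_k\to d_k$ in order. Afterwards its exit has the label of $z$.

We implement a publication by $V$ by sweeping the converter attached to $M_V$. We implement a copy on a wire $\omega$ from $U$ to $V$ by sweeping the converter of $\omega$ and activating $E_\omega\to M_V$. If the copy uses an earlier publication, then on the first link of this converter we deliver only the messages that $E_U$ had sent by the end of that publication. This is the only place where queues are needed. After every publication of $o_c$ by $K$, we also activate $E_K\to m_c$.

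**The remaining links.** Once both $o_1$ and $o_2$ have been published, we do the following after every operation. For each $t$, activate
$$g_t\to s_t,\quad w_t\to g_t,\quad s_t\to w_t,\quad w_t\to n_t,\quad g_t\to s_t,\quad w_t\to g_t,\quad s_t\to w_t.$$
The receiving nodes select, in turn,
$$s_tg_tT_t,\quad\varepsilon,\quad T_t,\quad n_tT_t,\quad(s_t,0),\quad g_tT_t,\quad(w_t,s_t,0).$$
Thus all of them return to their previous selections.

Then activate every link not mentioned in this sequence or in the paragraph on operations. None of these activations changes a selection. Indeed, $\beta$ keeps its direct route, each $m_c$ keeps $m_cO_c$, and each $n_t$ keeps $n_tT_t$. So $g_t$ receives no permitted route from $m_1$ or $m_2$, and $\rho$ keeps $R$. Every other activated link repeats its stored route or does not come from a next hop.

Since the schedule is fair, every message is eventually delivered. If the schedule is immediate, we have used only activations, and every link is activated infinitely often. In both cases each $w_t$ changes its selection infinitely often, so the instance is unsafe. ∎
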